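\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\F{\mathcal F}
\def\one{\mathbf 1}
\def\mm{\mathfrak m}
\def\sd{\mathfrak s}
\DeclareMathOperator{\Prob}{Prob}

\title{Sharp Gaussian approximation for the number of Hecke eigenvalues in an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N_I(f,x)$ count the primes $p\le x$ at which the normalised Hecke eigenvalue of a level one eigenform $f$ of weight $k$ lies in an interval $I$. Prabhu and Sinha showed that $N_I(f,x)$ is asymptotically Gaussian when $\log k/(\sqrt x\log x)\to\infty$. We compare its distribution, for all $k$ and $x$, with that of a sum of independent random variables. This gives the central limit theorem with the error term $O(\sqrt{x\log x}/\log k+(\log x)^{7/2}/\sqrt x)$, and Gaussian asymptotics far into the tails. The first part of this error term is the best that can be deduced from the standard trace estimate. When $\log k/(x\log^6x)\to\infty$ we find the exact order of the error, and an asymptotic formula for the frequency of every value of $N_I(f,x)$. The range of that formula is optimal up to a power of $\log x$.
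\end{abstract}

\keywords{Hecke eigenvalues, Sato-Tate measure, Berry-Esseen bound, moderate deviations, local limit theorem}
\subjclass{Primary 11F11, 11F25, Secondary 11F30, 60F05}
\maketitle

\section{Introduction}

The Hecke eigenvalues of a typical cusp form at different primes are expected to behave like independent random variables. This article asks how accurately that model describes the counting function in the Sato-Tate law.

For an even integer $k\ge16$, let $\F_k$ be the set of normalised Hecke eigenforms
$$f(z)=\sum_{n\ge1}n^{\frac{k-1}{2}}a_f(n)e^{2\pi inz},\qquad a_f(1)=1,$$
in the space of cusp forms of weight $k$ for $SL_2(\Z)$. We write $\Prob$ for the uniform probability on $\F_k$. Deligne proved that $a_f(p)\in[-2,2]$ for all primes $p$. The Sato-Tate measure and the $p$-adic Plancherel measure on $[-2,2]$ are
$$d\mu_\infty=\frac1\pi\sqrt{1-\frac{t^2}{4}}\,dt,\qquad d\mu_p=\frac{p+1}{(p^{1/2}+p^{-1/2})^2-t^2}\,d\mu_\infty .$$
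For an interval $I=[a,b]\subseteq[-2,2]$ and $x\ge3$, put
$$N_I(f,x)=\#\{p\le x:\ a_f(p)\in I\}.$$

For a fixed $f$, Barnet-Lamb, Geraghty, Harris and Taylor \cite{BGHT} proved that $N_I(f,x)/\pi(x)\to\mu_\infty(I)$. For a fixed $p$, Serre \cite{Serre} and Conrey, Duke and Farmer \cite{CDF} proved that $\Prob(a_f(p)\in I)\to\mu_p(I)$ as $k\to\infty$, and M. R. Murty and Sinha \cite{MS} obtained the error term $O(\log p/\log k)$. Nagoshi \cite{Nagoshi} varied both $f$ and $p$, and found a Gaussian law for $\sum_{p\le x}a_f(p)$ when $\log k/\log x\to\infty$.

Suppose that $0<\mu_\infty(I)<1$, and set
$$\sigma^2=\mu_\infty(I)-\mu_\infty(I)^2,\qquad Z_f=\frac{N_I(f,x)-\pi(x)\mu_\infty(I)}{\sigma\sqrt{\pi(x)}}.$$
Prabhu and Sinha \cite[Theorem 1.1]{PS} proved that the distribution function of $Z_f$ tends to the standard normal distribution function $\Phi$ as $x\to\infty$, provided that $\log k/(\sqrt x\log x)\to\infty$. Das and Prabhu \cite{DP} extended this to Hilbert modular forms, and Pai, Sinha and Thakkar \cite{PST} to varying level and dilated angles. Much smaller weights are admissible if the interval is replaced by a smooth test function \cite{BPS,PST}. These works compute each moment in the limit. To our knowledge, no rate of convergence, tail asymptotic or local limit theorem has been given for $Z_f$.

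Throughout, we write
$$\Delta=\frac{x}{\log k}+(\log x)^3,\qquad \delta=\frac{\Delta}{\sqrt{\pi(x)}}\asymp\frac{\sqrt{x\log x}}{\log k}+\frac{(\log x)^{7/2}}{\sqrt x}.$$
Our main theorem assumes no relation between $k$ and $x$.

\begin{thm}\label{main}
Let $I$ be a fixed interval with $0<\mu_\infty(I)<1$.
\begin{enumerate}
\item[(a)] For all $x\ge3$ and all even $k\ge16$,
$$\sup_{t\in\R}\big|\Prob(Z_f\le t)-\Phi(t)\big|\ll_I\delta .$$
\item[(b)] There is $c_I>0$ such that, for either sign and $0\le t\le\min\{c_I/\delta,\ \pi(x)^{1/6}\}$,
$$\Prob(\pm Z_f>t)=(1-\Phi(t))\left(1+O_I\Big((1+t)\delta+\frac{t^3}{\sqrt{\pi(x)}}\Big)\right).$$
\end{enumerate}
\end{thm}

In particular, $Z_f$ is asymptotically Gaussian as soon as
\begin{equation}\label{growth}
x\to\infty,\qquad \frac{\log k}{\sqrt{x\log x}}\to\infty .
\end{equation}
This gains a factor $\sqrt{\log x}$ over the hypothesis of \cite{PS}. That gain alone could also be obtained by adjusting the degree of the polynomials used there. The substance of Theorem \ref{main} lies in its error terms, whose sharpness we discuss below.

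\subsection{Probabilistic motivation and interpretation}
Let $B=\sum_{p\le x}B_p$, where the $B_p$ are independent, take the values $0$ and $1$, and satisfy $\PP(B_p=1)=\mu_p(I)$. Theorem \ref{main} follows from classical facts about $B$ and the next result. It says that the laws of $N_I(f,x)$ and $B$ agree at all scales larger than $\Delta$, with an error governed by the mass of $B$ near the point considered.

\begin{thm}\label{compare}
There are absolute constants $C,c>0$ such that, for every interval $I\subseteq[-2,2]$, all $x\ge3$, all even $k\ge16$ and all $y\in\R$,
$$\big|\Prob(N_I(f,x)\le y)-\PP(B\le y)\big|\le C\,\E\exp\Big(-\frac{c\,|B-y|}{\Delta}\Big).$$
\end{thm}

For larger weights the two laws agree at every single point.

\begin{thm}\label{local}
Let $0<\mu_\infty(I)<1$, and suppose that $\eta=\big(x(\log\log k)^6/\log k\big)^{1/2}$ is sufficiently small in terms of $I$. Then, for every integer $0\le j\le\pi(x)$,
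\begin{equation}\label{local1}
\Prob(N_I(f,x)=j)=\PP(B=j)\,(1+O_I(\eta)),
\end{equation}
and for every $y\in\R$,
\begin{equation}\label{local2}
\Prob(N_I(f,x)\le y)=\PP(B\le y)+O_I\big(\eta/\sqrt{\pi(x)}\big).
\end{equation}
\end{thm}

Since $|\F_k|\le k$ and $\PP(B=0)$ is exponentially small in $\pi(x)$, an asymptotic formula for all $j$ requires $\log k\gg x/\log x$. So the range of \eqref{local1} is optimal up to a power of $\log x$. Lower bounds for the frequency of the extreme value $j=\pi(x)$, with $I=[0,2]$, were obtained by Kowalski, Lau, Soundararajan and Wu \cite{KLSW} and by Lamzouri \cite{Lam}.

\begin{cor}\label{exact}
Let $0<\mu_\infty(I)<1$ and $\kappa=\int_I(t^2-1)\,d\mu_\infty$. Suppose that $x\to\infty$ and $\log k/(x\log^6x)\to\infty$. Then
$$\sup_{t\in\R}\big|\Prob(Z_f\le t)-\Phi(t)\big|\asymp_I\frac{1+|\kappa|\log\log x}{\sqrt{\pi(x)}},$$
and, uniformly in $j\in\Z$,
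$$\sigma\sqrt{\pi(x)}\,\Prob(N_I(f,x)=j)=\frac1{\sqrt{2\pi}}\exp\Big(-\frac{(j-\pi(x)\mu_\infty(I))^2}{2\sigma^2\pi(x)}\Big)+o(1).$$
\end{cor}

\subsection{The growth condition}
One expects the central limit theorem to hold whenever $x\to\infty$ and $\log k/\log x\to\infty$. We do not prove this. We show instead that it cannot be reached from the arithmetic facts used here and in \cite{PS}. These are the Hecke relations, Deligne's bound, and the following consequence of the Eichler-Selberg trace formula \cite[Proposition 2.4]{PS}:
\begin{equation}\label{trace}
\frac1{|\F_k|}\sum_{f\in\F_k}a_f(n)=\frac{\chi_\square(n)}{\sqrt n}+O_\varepsilon\Big(\frac{n^{1/2+\varepsilon}}{k}\Big).
\end{equation}
Here $\chi_\square$ is the characteristic function of the squares.

\begin{thm}\label{barrier}
Let $0<\mu_\infty(I)<1$ and $k\ge x\ge3$. There is a random multiplicative function $\tilde a$ which satisfies the Hecke relations, has $\tilde a(p)\in[-2,2]$ for all $p$, and obeys
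$$\Big|\E\,\tilde a(n)-\frac{\chi_\square(n)}{\sqrt n}\Big|\le\frac{2\sqrt n}{k}\qquad\text{for all }n\ge1,$$
but for which the analogue $\tilde Z$ of $Z_f$ satisfies
$$\sup_{t\in\R}\big|\PP(\tilde Z\le t)-\Phi(t)\big|\gg_I\min\Big\{1,\frac{\sqrt{x\log x}}{\log k}\Big\}.$$
\end{thm}

Thus \eqref{growth} is the exact threshold for what those three facts imply. For $\log k\le x/(\log x)^3$, Theorem \ref{main}(a) is the best rate that they imply. For $\log k\ge x(\log x)^7$, Corollary \ref{exact} gives the true rate.

\subsection{Harmonic averaging and Maass cusp forms}
Theorems \ref{main}, \ref{compare} and \ref{local} also hold for the harmonic average, with $\mu_\infty$ in place of $\mu_p$ in the definition of $B$. Theorems \ref{main} and \ref{compare} hold for level one Hecke-Maass cusp forms of spectral parameter at most $T$, with $\log T$ in place of $\log k$ and without the Ramanujan-Petersson conjecture. Remark \ref{variants} gives the changes needed.

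\subsection{Remarks on proofs}
As in \cite{PS}, which follows Faifman and Rudnick \cite{FR}, we use Beurling-Selberg polynomials and moments. We do not, however, recover the distribution from its moments. We write the constant function $1$ as a sum of polynomials in the $a_f(p)$, each concentrated on the forms for which $N_I(f,x)$ lies in a short window. Moments serve only to prove this concentration. The distribution function is then approximated by the mean square of a partial sum of these polynomials, which \eqref{trace} evaluates.

To localise the polynomials we conjugate an operator by exponentials, a device of Combes and Thomas \cite{CT}, and apply Crouzeix's numerical range inequality in the form given in \cite{CP}. Theorem \ref{compare} is in the spirit of the Chebyshev-Markov-Stieltjes inequalities and of results on bounded independence such as \cite{DGJSV}. In those settings the statistic is itself a polynomial, whereas ours is discontinuous in every variable.

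\subsection{Outline}
Sections \ref{prelim} and \ref{BS} collect the tools. Section \ref{trunc} constructs the operator that produces our polynomials. Section \ref{moments} transfers their concentration from the independent model to $\F_k$. Theorems \ref{compare} and \ref{main} are proved in Section \ref{proofmain}, Theorem \ref{local} and its corollary in Section \ref{large}, and Theorem \ref{barrier} in Section \ref{limits}. The letters $C$ and $c$ denote positive constants that may change from line to line. All constants are absolute up to the end of the proof of Theorem \ref{compare}, except in Lemma \ref{classical}. After that they may depend on $I$.

\section{Preliminaries}\label{prelim}

Let $X_m$ be the polynomial with $X_m(2\cos\theta)=\sin((m+1)\theta)/\sin\theta$, so that $a_f(p^m)=X_m(a_f(p))$. On $\Omega=[-2,2]^{\pi(x)}$, with coordinates $a(p)$ for $p\le x$, define
$$a(n)=\prod_{p\le x}X_{m_p}(a(p))\quad\text{for }n=\prod_{p\le x}p^{m_p},\qquad N=\sum_{p\le x}\chi_I(a(p)).$$
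Integers indexing functions on $\Omega$ are always composed of primes $p\le x$. Let $\rho$ be the law of $(a_f(p))_{p\le x}$ under $\Prob$, and let $\nu=\prod_{p\le x}\mu_p$. Then $N$ is distributed as $N_I(f,x)$ under $\rho$, and as $B$ under $\nu$. We write $\|\cdot\|_\rho$ and $\|\cdot\|_\nu$ for the two $L^2$ norms. Norms and inner products without a subscript refer to $\nu$, or to $\mu_p$ for functions of one variable.

The definition of $\mu_p$ gives
\begin{equation}\label{density}
\frac23\le\frac{d\mu_p}{d\mu_\infty}\le6,\qquad \frac{d\mu_p}{d\mu_\infty}=1+\frac{t^2-1}{p}+O(p^{-2}),
\end{equation}
and the derivative of this density is bounded uniformly in $p$. By \cite[\S2]{Serre}, we have $\int a(n)\,d\nu=\chi_\square(n)/\sqrt n$, and the orthonormal polynomials of $\mu_p$ are
$$P_{p,0}=1,\qquad P_{p,m}=\sqrt{\frac p{p+1}}\Big(X_m-\frac1pX_{m-2}\Big)\quad(m\ge1),$$
where $X_{-1}=0$. Thus $P_{p,m}(2\cos\theta)\sin\theta$ is a combination of $\sin((m\pm1)\theta)$ with coefficients of size at most $1$. One integration by parts now gives
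\begin{equation}\label{matrix}
\int_IP_{p,i}P_{p,j}\,d\mu_p\ll\frac1{1+|i-j|}.
\end{equation}

The products $e_n=\prod_pP_{p,m_p}(a(p))$ form an orthonormal basis of $L^2(\nu)$. Let $V_H$ be the span of the $e_n$ with $\log n\le H$. It is also spanned by the monomials $\prod_p a(p)^{m_p}$ with $\sum_p m_p\log p\le H$, so $V_HV_{H'}\subseteq V_{H+H'}$. The trace formula enters only through the following lemma.

\begin{lem}\label{transfer}
If $H\le\frac1{36}\log k$ and $F\in V_{3H}$, then $\|F\|_\rho^2=(1+O(k^{-1/2}))\|F\|_\nu^2$.
\end{lem}

\begin{proof}
By \eqref{trace},
\begin{equation}\label{weaktrace}
\int a(n)\,d\rho-\int a(n)\,d\nu\ll\frac nk\qquad(n\le k).
\end{equation}
Each $e_m$ is a combination of at most $m$ functions $a(d)$ with $d\mid m$, with coefficients of size at most $1$. By the Hecke relations, $e_me_n$ is such a combination of at most $(mn)^{3/2}$ functions $a(d)$ with $d\mid mn$. For $F=\sum_{n\le k^{1/12}}c_ne_n$ we obtain
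$$\|F\|_\rho^2-\|F\|_\nu^2\ll\frac1k\Big(\sum_{n\le k^{1/12}}|c_n|n^{5/2}\Big)^2\le k^{-1/2}\sum_n|c_n|^2.\qedhere$$
\end{proof}

We also need the theorems of Berry-Esseen and Cram\'er and the local limit theorem. See \cite[Chapters V, VIII and VII]{Petrov} respectively.

\begin{lem}\label{classical}
Let $Y$ be a sum of $n$ independent Bernoulli variables with parameters in $[c_0,1-c_0]$, where $c_0>0$. Let $\mm$ be its mean and $\sd^2$ its variance. With constants depending on $c_0$,
\begin{enumerate}
\item[(i)] $\PP(Y\le\mm+u\sd)=\Phi(u)+O(1/\sd)$ for all $u$, and hence $\PP(Y=j)\ll1/\sd$;
\item[(ii)] $\PP(\pm(Y-\mm)>u\sd)=(1-\Phi(u))\big(1+O((1+|u|^3)/\sd)\big)$ for $-1\le u\le2n^{1/6}$;
\item[(iii)] $\sd\,\PP(Y=j)=\Phi'((j-\mm)/\sd)+O(1/\sd)$ for all $j\in\Z$.
\end{enumerate}
\end{lem}

By \eqref{density}, this applies to $B$ when $0<\mu_\infty(I)<1$.

\section{Beurling-Selberg polynomials}\label{BS}

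For every arc of $\R/2\pi\Z$ and every integer $M\ge1$, Selberg constructed a real trigonometric polynomial of degree at most $M$ which lies below the characteristic function of the arc and differs from it by $O(1/M)$ in $L^1$ \cite[Chapter 1]{Mont}. We need a variant whose negative part is small.

\begin{lem}\label{selberg}
Let $J$ be an interval in $[-2,2]$ or the complement of one. Let $M\ge1$ be an integer and $\tau\ge1$. There is a real polynomial $g$ of degree at most $M$ such that
$$-\frac{C_0}{\tau}\le g\le\chi_J\ \text{ on }[-2,2],\qquad\int_0^\pi(\chi_J-g)(2\cos\theta)\,d\theta\le\frac{C_0\tau}{M},$$
where $C_0\ge1$ is an absolute constant.
\end{lem}

\begin{proof}
If $\tau\ge M$, take $g=0$. Otherwise put $h=\tau/M$. The set of $\theta\in\R/2\pi\Z$ with $2\cos\theta\in J$ is a union of at most two disjoint arcs. Shorten each by $2h$ at both ends, discarding any of length at most $4h$. Let $\chi_0$ be the characteristic function of what remains. Selberg's construction gives $g_0\le\chi_0$ of degree at most $M$ with $\int(\chi_0-g_0)\ll1/M$.

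Let $g_1(\theta)$ be the average of $g_0$ over $[\theta-h,\theta+h]$. Then
$$-\frac1{2h}\int(\chi_0-g_0)\le g_1(\theta)\le\chi_J(2\cos\theta),\qquad \int g_1=\int g_0.$$
The even part of $g_1$, written as a polynomial in $2\cos\theta$, has the required properties.
\end{proof}

\section{A truncation operator}\label{trunc}

We now construct an operator on $L^2(\nu)$ which maps into $V_H$, fixes the constants, and almost preserves the value of $N$. Let $H\ge\log x$, and put
$$\ell=\log\max\{x,H\},\qquad q=2\lceil2\ell\rceil,\qquad\phi(z)=\exp\big(-(2z/H)^q\big).$$
Define
$$\Pi e_n=\begin{cases}\phi(\log n)\,e_n&\text{if }\log n<H,\\0&\text{otherwise.}\end{cases}$$
Then $\Pi1=1$ and $\|\Pi\|\le1$, and $\Pi$ maps real functions to real polynomials in $V_H$.

Let $D_p$ be the bounded operator on $L^2(\mu_p)$ with $D_pP_{p,m}=\min\{m\log p,H\}P_{p,m}$. We let it act on $L^2(\nu)$ through the variable $a(p)$, and put $D=\sum_{p\le x}D_p$. The eigenvalue of $D$ on $e_n$ is $\log n$ if $\log n<H$, and is at least $H$ otherwise. Since $2^q\ge e^{2\ell}$,
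\begin{equation}\label{tail}
\|\Pi-\phi(D)\|\le\exp(-e^{2\ell}).
\end{equation}

\begin{lem}\label{oneprime}
For $p\le x$ and $u\in L^2(\mu_p)$,
$$\|D_p^{1/2}(\chi_Iu)\|^2\ll\ell\log p\,\|u\|^2+\ell^2\|D_p^{1/2}u\|^2.$$
\end{lem}

\begin{proof}
Put $L=H/\log p\ge1$ and $d_i=\min\{i,L\}$. The eigenvalues of $D_p$ are $d_i\log p$, and $\sum_{i\ge1}d_i/i^2\ll\log2L\ll\ell$. By \eqref{matrix},
\begin{equation}\label{energy}
\|D_p^{1/2}\chi_I\|^2\ll\ell\log p .
\end{equation}
This settles the case of constant $u$, so we may assume that $u\perp1$. Then $D_p^{1/2}(\chi_Iu)=(\chi_I+R)D_p^{1/2}u$, where $R$ has the matrix
$$R_{ij}=\Big(\sqrt{d_i/d_j}-1\Big)\int_IP_{p,i}P_{p,j}\,d\mu_p\qquad(i\ge0,\ j\ge1).$$
Let $s=\min\{i,j\}$ and $t=\max\{i,j\}$. The entry vanishes unless $s<t$ and $s<L$. In that case $d_j\ge\max\{s,1\}$, and $(d_t-d_s)/(t-s)\le d_t/t$ by concavity. Hence, by \eqref{matrix},
$$R_{ij}^2\ll\frac{(d_t-d_s)^2}{(t-s)^2d_jd_t}\ll\frac{d_t}{(s+1)t^2}.$$
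Summing over $0\le s<L$ and $t\ge1$ gives $\|R\|^2\le\sum_{i,j}R_{ij}^2\ll\ell^2$.
\end{proof}

\begin{prop}\label{conj}
Let $\log x\le H\le x$ and $\Lambda=C_1(x/H+\ell^3)$, where $C_1$ is a sufficiently large absolute constant. Then $\|e^{\tau N}\Pi e^{-\tau N}\|\le8$ for all real $\tau$ with $|\tau|\le1/\Lambda$.
\end{prop}

\begin{proof}
Put $D_\tau=e^{\tau N}De^{-\tau N}$. Since $\phi$ is entire, $e^{\tau N}\phi(D)e^{-\tau N}=\phi(D_\tau)$. We first locate the numerical range of $D_\tau$.

Let $u\in L^2(\nu)$ be a unit vector. Write $\chi_p=\chi_I(a(p))$ and $d=\langle Du,u\rangle\ge0$. Integrating Lemma \ref{oneprime} over the other variables and summing over $p$, we find
$$d':=\sum_{p\le x}\|D_p^{1/2}(\chi_pu)\|^2\ll\ell x+\ell^2d\le\Big(\frac{\ell x}H+\ell^2\Big)(d+H)\le\Big(\frac{\Lambda}{C_1\ell}\Big)^2(d+H).$$
Now $D_p$ commutes with $\chi_{p'}$ for $p'\ne p$, and $e^{\pm\tau\chi_p}=1+(e^{\pm\tau}-1)\chi_p$. Therefore
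$$z:=\langle D_\tau u,u\rangle=\sum_{p\le x}\big\langle D_p^{1/2}e^{-\tau\chi_p}u,\ D_p^{1/2}e^{\tau\chi_p}u\big\rangle=d+O\big(|\tau|\sqrt{dd'}+\tau^2d'\big).$$
For large $C_1$ this gives $|z-d|\le(d+H)/(10q)$. If $d\le H/4$, then $|2z/H|\le1$, so $|\phi(z)|\le e$. If $d>H/4$, then $|z-d|\le d/(2q)$, so $|\arg z|\le\pi/(4q)$ and $|\phi(z)|\le1$.

Crouzeix and Palencia \cite{CP} proved that
$$\|P(T)\|\le(1+\sqrt2)\sup_{\|u\|=1}|P(\langle Tu,u\rangle)|$$
for every bounded operator $T$ on a complex Hilbert space and every polynomial $P$. This extends to entire functions by Taylor approximation. Thus $\|\phi(D_\tau)\|\le(1+\sqrt2)e<7$. By \eqref{tail}, replacing $\phi(D)$ by $\Pi$ changes the conjugated operator by at most $\exp(|\tau|\pi(x)-x^2)\le1$ in norm.
\end{proof}

\section{Higher moments}\label{moments}

In this section we assume $k\ge x^{36}$ and take $H=\min\{x,\frac1{36}\log k\}$. Then $\ell=\log x$, and the number $\Lambda$ of Proposition \ref{conj} satisfies $\Lambda\asymp\Delta$. We show that a polynomial which is concentrated near $N=z$ for the measure $\nu$ is also concentrated there for $\rho$.

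\begin{prop}\label{mom}
Let $Q\in V_H$ and $0\le z\le\pi(x)$. For every integer $r\ge1$,
\begin{equation}\label{mom1}
\|(N-z)^rQ\|_\rho\le C^r\big(\|(N-z)^rQ\|_\nu+(r\Lambda)^r\|Q\|_\nu\big).
\end{equation}
Consequently, for an absolute constant $c_1\in(0,1)$,
\begin{equation}\label{mom2}
\big\|e^{c_1|N-z|/\Lambda}Q\big\|_\rho\ll\big\|e^{|N-z|/\Lambda}Q\big\|_\nu .
\end{equation}
\end{prop}

\begin{proof}
If $r>H/\log x$, then $|N-z|\le\pi(x)\ll r\Lambda$, and \eqref{mom1} follows from Lemma \ref{transfer}. Otherwise let $M=\lceil H/(r\log x)\rceil$, so that $rM\log x\le2H$. Apply Lemma \ref{selberg} with $\tau=1$ to $I$ and to its complement, obtaining $g$ and $g^*$. Then $\beta=1-g-g^*$ satisfies
\begin{equation}\label{sandwich}
0\le\chi_I-g\le\beta,\qquad\int_0^\pi\beta(2\cos\theta)\,d\theta\ll\frac1M.
\end{equation}
Put $S=\sum_{p\le x}g(a(p))$ and $W=\sum_{p\le x}\beta(a(p))$. Then $0\le N-S\le W$, and both $(S-z)^rQ$ and $W^rQ$ lie in $V_{3H}$. We use $|N-z|\le|S-z|+W$, then Lemma \ref{transfer}, and then $|S-z|\le|N-z|+W$. This gives
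\begin{equation}\label{mom3}
\|(N-z)^rQ\|_\rho\le C^r\big(\|(N-z)^rQ\|_\nu+\|W^rQ\|_\nu\big).
\end{equation}

It remains to bound $\|W^rQ\|_\nu$. For a polynomial $u=\sum_{m\le5H}u_mP_{p,m}$, the Cauchy-Schwarz inequality gives
$$|u(2\cos\theta)\sin\theta|^2\ll\Big(\sum_m|u_m|\Big)^2\ll|u_0|^2+\ell\sum_mm|u_m|^2.$$
By \eqref{density} and \eqref{sandwich}, it follows that
$$\int\beta|u|^2d\mu_p\ll\frac1M\sum_m(1+\ell m)|u_m|^2.$$
If $n=\prod p^{m_p}$ and $\log n\le3H$, then $\sum_pm_p\le5H$. Summing over $p$, we find that every $F\in V_{3H}$ satisfies
$$\langle WF,F\rangle\le\omega\|F\|^2,\qquad\text{where }\ \omega=\frac{C(\pi(x)+\ell H)}{M}\ll r\Big(\frac xH+\ell^2\Big)\ll r\Lambda.$$
Since $W\ge0$, the compression of $W$ to $V_{3H}$ has norm at most $\omega$. The functions $Q,WQ,\dots,W^rQ$ all lie in $V_{3H}$, so $\|W^rQ\|_\nu\le\omega^r\|Q\|_\nu$. With \eqref{mom3}, this proves \eqref{mom1}.

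The right side of \eqref{mom1} is at most $2(eC\Lambda)^rr!\,\|e^{|N-z|/\Lambda}Q\|_\nu$. Expanding the exponential on the left of \eqref{mom2}, and using Lemma \ref{transfer} for the term $r=0$, we obtain \eqref{mom2} for small $c_1$.
\end{proof}

\section{Proof of the main theorem}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{compare}]
We may assume $0\le y\le\pi(x)$, since otherwise the left side vanishes. If $k<x^{36}$, then $\pi(x)\ll\Delta$ and the claim is trivial. So let $H$ and $\Lambda$ be as in Section \ref{moments}. For $i\in\Z$ put
$$\Omega_i=\{y+i\Lambda<N\le y+(i+1)\Lambda\},\qquad v_i=\nu(\Omega_i)^{1/2},\qquad Q_i=\Pi\one_{\Omega_i}.$$
Only finitely many $Q_i$ are nonzero. The identity $\sum_iQ_i=\Pi1=1$ is an identity of polynomials, so it holds everywhere on $\Omega$.

If $z$ is a value of $N$ on $\Omega_i$, Proposition \ref{conj} with $\tau=\pm1/\Lambda$ gives $\|e^{|N-z|/\Lambda}Q_i\|_\nu\ll v_i$. Let $\lambda$ denote either $\rho$ or $\nu$. By \eqref{mom2},
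\begin{equation}\label{decay}
\|\one_{\Omega_h}Q_i\|_\lambda\ll e^{-c_1|h-i|}v_i\qquad(h,i\in\Z).
\end{equation}

Put $G=\one_{N>y}$, $Q=\sum_{i\ge0}Q_i$ and $\Sigma=\sum_ie^{-c_1|i|/2}v_i$. On $\Omega_h$, the function $G-Q$ equals $\sum_{i<0}Q_i$ if $h\ge0$, and $-\sum_{i\ge0}Q_i$ if $h<0$. In both sums $|h-i|=|h|+|i|$. We also have $|G+Q|\le2\sum_i|Q_i|$. Hence \eqref{decay} gives
$$\|\one_{\Omega_h}(G-Q)\|_\lambda\ll e^{-c_1|h|}\Sigma,\qquad\|\one_{\Omega_h}(G+Q)\|_\lambda\ll e^{c_1|h|/2}\Sigma.$$
Since $G-Q^2=(G-Q)(G+Q)$, the Cauchy-Schwarz inequality yields
$$\big|\lambda(N>y)-\|Q\|_\lambda^2\big|\ll\Sigma^2\ll\sum_ie^{-c_1|i|/2}v_i^2\ll\E\exp\Big(-\frac{c_1|B-y|}{2\Lambda}\Big).$$
By Lemma \ref{transfer}, $\|Q\|_\rho^2-\|Q\|_\nu^2\ll k^{-1/2}$. This term is admissible, because $|B-y|/\Delta\le\log k$ and so $k^{-1/2}\le\E\,e^{-c|B-y|/\Delta}$ for $c\le1/2$. As $\Lambda\asymp\Delta$, the theorem follows.
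\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $x$ is large in terms of $I$. Let $\kappa$ be as in Corollary \ref{exact}. By \eqref{density}, the mean and variance of $B$ are
\begin{equation}\label{meanvar}
\mm=\pi(x)\mu_\infty(I)+\kappa\log\log x+O(1),\qquad\sd^2=\sigma^2\pi(x)+O(\log\log x).
\end{equation}
Write $y=\pi(x)\mu_\infty(I)+t\sigma\sqrt{\pi(x)}=\mm+u\sd$. Then
\begin{equation}\label{ut}
u=t-\frac{\kappa\log\log x+O(1)}{\sigma\sqrt{\pi(x)}}+O\Big(\frac{|t|\log\log x}{\pi(x)}\Big).
\end{equation}
Since $\PP(B=j)\ll1/\sd$, the error in Theorem \ref{compare} is $O(\Delta/\sd)=O(\delta)$. Part (a) follows from Lemma \ref{classical}(i) and \eqref{ut}.

In part (b) we may assume $\delta\le c_I$, since otherwise $t\le1$ and (a) suffices. Then $|u|\le t+1\le2c_I/\delta$. For small $c_I$, the number $\tau=u/\sd$ therefore satisfies $|\tau|\le c/(2\Delta)$, where $c\le1/2$ is the constant of Theorem \ref{compare}. Weighting the law of $B$ by $e^{\tau B}$ gives the law of another sum $B_\tau$ of independent Bernoulli variables, to which Lemma \ref{classical} applies. Moreover,
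$$\log\E\,e^{\tau(B-\mm)}=\frac{\tau^2\sd^2}{2}+O(|\tau|^3\pi(x))=\frac{u^2}2+O(1).$$
Therefore
$$\PP(B=j)=e^{-\tau(j-\mm)}\,\E\,e^{\tau(B-\mm)}\,\PP(B_\tau=j)\ll\sd^{-1}e^{-u^2/2}e^{-\tau(j-y)}.$$
Summing over $j$, we see that the error in Theorem \ref{compare} is
$$\ll\delta e^{-u^2/2}\ll(1+t)\,\delta\,(1-\Phi(t)).$$
By \eqref{ut}, we have $1-\Phi(u)=(1-\Phi(t))(1+O((1+t)\delta))$. Lemma \ref{classical}(ii) now gives (b) for the upper tail. The bound in Theorem \ref{compare} is continuous in $y$, so it also holds for the events $N<y$. The lower tail is then treated in the same way.
\end{proof}

\begin{remark}\label{variants}
For the harmonic average, the Petersson formula \cite[Corollary 2.10]{ILS} gives \eqref{weaktrace} with $\nu=\prod_p\mu_\infty$. The proofs of Theorems \ref{main}, \ref{compare} and \ref{local} then apply with $P_{p,m}=X_m$ and with $\kappa$ replaced by $0$.

For Maass forms, \cite[Lemma 3.3]{LW} gives \eqref{weaktrace} with $k$ a fixed small power of $T$. The measure $\rho$ now lives on $\R^{\pi(x)}$. Deligne's bound was used above only to ensure that \eqref{sandwich} holds on the support of $\rho$, and we can arrange that it holds on all of $\R$. The polynomials $g$ and $g^*$ are bounded by $C_0$ on $[-2,2]$. By the extremal property of Chebyshev polynomials, they are bounded by $C_0e^{Mv}$ at $\pm2\cosh v$ for $v\ge0$. The polynomial $\Theta=(X_{2M}/(2M+1))^2$ satisfies
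$$\Theta(\pm2\cosh v)\ge\frac{e^{2Mv}}{16},\qquad\int_0^\pi\Theta(2\cos\theta)\,d\theta=\frac\pi{2M+1}.$$
So it suffices to subtract $16C_0\Theta$ from both $g$ and $g^*$. The degree rises to $4M$, which we allow for by replacing $V_{3H}$ with $V_{9H}$ and $36$ with $108$.
\end{remark}

\section{Large weights}\label{large}

We now assume the hypotheses of Theorem \ref{local} and take $H=\frac1{36}\log k$ in Section \ref{trunc}. Then $H\ge x$ and $\ell=\log H$. Put
$$A=\frac{c_2H}{x\ell^4},\qquad v_j=\nu(N=j)^{1/2},\qquad Q_j=\Pi\one_{N=j}\quad(0\le j\le\pi(x)).$$
We first choose $c_2\in(0,1)$ small in terms of $I$, and then require $\eta$ to be small in terms of $c_2$. Thus $A\asymp\ell^2/\eta^2$ is as large as we please. As before, $\sum_jQ_j=1$.

Everything in this section applies equally to the complement of $I$. That replacement changes $N$ to $\pi(x)-N$ and reverses the order of the $Q_j$.

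\begin{lem}\label{tilt}
Let $1\le\tau\le\ell$ and $je^{2\tau}\le A\pi(x)$. Let $g$ be a measurable function with $-C_0/\tau\le g\le\chi_I$. Put $\xi=\int_0^\pi(\chi_I-g)(2\cos\theta)\,d\theta$ and $S=\sum_{p\le x}g(a(p))$. Then
$$\|e^{\tau(j-S)}Q_j\|_\nu\ll\ell\,v_j\exp\big(CA\pi(x)\tau\xi\big),$$
where $C$ does not depend on $c_2$.
\end{lem}

\begin{proof}
In the strip $|\operatorname{Im}t|\le1/(4q)$ we have $\exp(-t^q)\ll\exp(-|t|^2/2)$, uniformly in the even integer $q$. Shifting the contour in the Fourier integral, we obtain
$$\phi(D)=\int_\R\psi(w)\,e^{2iwD/H}dw,\qquad\psi(w)\ll e^{-|w|/(4q)}.$$
Fix $w$. The operator $U=e^{2iwD/H}$ is the tensor product of the unitary operators $U_p=e^{2iwD_p/H}$.

Let $K_p\subset L^2(\mu_p)$ be the span of $1$ and $\chi_I$. Let $u,u'\in K_p$ have norm at most $1$. Their coefficients in this basis are $O(1)$. Since $U_p1=1$, \eqref{energy} gives
$$|\langle(U_p-1)u,u'\rangle|\ll|\langle(U_p-1)\chi_I,\chi_I\rangle|\ll\frac{|w|\,\ell\log x}{H}.$$
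The same bound holds for $\|(U_p-1)u\|^2=-2\operatorname{Re}\langle(U_p-1)u,u\rangle$. Multiplication by $e^{-2\tau\chi_I}$ is a contraction which preserves $K_p$, and
$$0\le e^{-2\tau g}-e^{-2\tau\chi_I}\ll\min\{1,\tau(\chi_I-g)\}.$$
Writing $U_pu=u+(U_p-1)u$, we deduce that for all $u\in K_p$,
$$\langle e^{-2\tau g}U_pu,U_pu\rangle\le\langle(e^{-2\tau\chi_I}+\gamma)u,u\rangle,\qquad\gamma=C\Big(\frac{|w|\,\ell\log x}H+\tau\xi\Big).$$
Inequalities between nonnegative Hermitian forms are preserved under tensor products, and $\one_{N=j}\in\bigotimes_pK_p$. Hence
$$\|e^{\tau(j-S)}U\one_{N=j}\|^2\le(1+\gamma e^{2\tau})^j(1+\gamma)^{\pi(x)-j}v_j^2\le e^{2A\pi(x)\gamma}v_j^2.$$
For small $c_2$, the part of $A\pi(x)\gamma$ that involves $w$ is at most $|w|/(8q)$. Integrating against $|\psi(w)|$ proves the lemma with $\phi(D)$ in place of $\Pi$. By \eqref{tail}, the difference contributes at most $\exp((\ell+C_0)\pi(x)-H^2)v_j\le v_j$.
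\end{proof}

\begin{lem}\label{cheb}
Let $\tau,s\ge1$ and $r=\lceil4\tau^2s\rceil$. There is a real polynomial $F$ of degree $r$ such that $F(y)\ge1$ for $y\ge s$ and
$$|F(y)|\ll e^{s-\tau s}(e^{\tau y}+e^{-y})\qquad(y\in\R).$$
\end{lem}

\begin{proof}
Let $T_r$ be the Chebyshev polynomial of the first kind. Put $F_0(y)=T_r(1+y/(2r))$ and $F=F_0/F_0(s)$. For $y\ge0$, the function
$$F_0(y)=\cosh\Big(2r\operatorname{arcsinh}\sqrt{y/(4r)}\Big)$$
is increasing. From $z-z^3/6\le\operatorname{arcsinh}z\le z$ for $z\ge0$, we get
$$F_0(s)\ge\tfrac12e^{2\tau s-s},\qquad F_0(y)\le e^{\sqrt{ry}}\le e^{\tau y+r/(4\tau)}\le e^{\tau y+\tau s+1}.$$
For $-4r\le y\le0$ we have $|F_0(y)|\le1$. For $y<-4r$ we have $|F_0(y)|\le(|y|/r)^r\le e^{-y}$.
\end{proof}

\begin{prop}\label{leak}
For $i\ne j$ and $\lambda\in\{\rho,\nu\}$, we have $\|\one_{N=i}Q_j\|_\lambda\ll\eta\,2^{-|i-j|}\min\{v_i,v_j\}$.
\end{prop}

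\begin{proof}
Passing to the complement of $I$ if necessary, assume that $s=j-i>0$. Define $\tau$ by $e^{2\tau}=A\pi(x)/j$, so that $1\le\tau\le\ell/2$. Let $F$ and $r$ be as in Lemma \ref{cheb}. Then $r\le2\ell^2s\le H/\log x$. Put $M=\lceil H/(r\log x)\rceil$, take $g$ from Lemma \ref{selberg} with these $M$ and $\tau$, and define $S$ and $\xi$ as in Lemma \ref{tilt}. We have
$$A\pi(x)\tau\xi\ll\frac{A\pi(x)\tau^2r\log x}{H}\ll c_2s.$$
For small $c_2$, Lemma \ref{tilt} therefore gives $\|e^{\tau(j-S)}Q_j\|_\nu\ll\ell e^sv_j$. Apply the same lemma to the complement of $I$, with $\tau=1$ and with $g$ equal to its characteristic function. This gives $\|e^{N-j}Q_j\|_\nu\ll\ell v_j$.

Since $S\le N$, we have $F(j-S)\ge1$ wherever $N=i$. Also $F(j-S)Q_j\in V_{3H}$. By Lemmas \ref{transfer} and \ref{cheb},
$$\|\one_{N=i}Q_j\|_\lambda\ll\|F(j-S)Q_j\|_\nu\ll e^{s-\tau s}\big(\|e^{\tau(j-S)}Q_j\|_\nu+\|e^{N-j}Q_j\|_\nu\big)\ll\ell e^{2s-\tau s}v_j.$$

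The numbers $v_h^2$ are proportional to the elementary symmetric functions $E_h$ of the bounded quantities $\mu_p(I)/(1-\mu_p(I))$. As $hE_h\le E_1E_{h-1}$,
$$\frac{v_j^2}{v_i^2}\le(C\pi(x))^s\frac{i!}{j!}\le\Big(\frac{eC\pi(x)}{j}\Big)^s.$$
Together with $e^{2\tau}\ge A$, this shows that $e^{2s-\tau s}v_j\le(C/A)^{s/2}\min\{v_i,v_j\}$. For large $A$ we have $\ell(C/A)^{s/2}\ll\ell A^{-1/2}2^{-s}\ll\eta2^{-s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Since $\sum_iQ_i=1$,
$$\one_{N=j}-Q_j=\sum_{i\ne j}\big(\one_{N=j}Q_i-\one_{N=i}Q_j\big).$$
Proposition \ref{leak} gives $\lambda(N=j)^{1/2}=\|Q_j\|_\lambda+O(\eta v_j)$ for both measures. Lemma \ref{transfer} gives $\|Q_j\|_\rho=\|Q_j\|_\nu+O(k^{-1/2}v_j)$. This proves \eqref{local1}.

Next put $G=\one_{N>y}$ and $Q=\sum_{j>y}Q_j$. Where $N=i$, the function $G-Q$ is, up to sign, the sum of those $Q_j$ for which $j$ lies on the other side of $y$ from $i$. Hence
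$$\|\one_{N=i}(G-Q)\|_\lambda\ll\eta2^{-|i-y|}v_i,\qquad\|\one_{N=i}(G+Q)\|_\lambda\le2\sum_j\|\one_{N=i}Q_j\|_\lambda\ll v_i.$$
Since $v_i^2\ll\pi(x)^{-1/2}$, we get $\lambda(N>y)=\|Q\|_\lambda^2+O(\eta/\sqrt{\pi(x)})$. Now \eqref{local2} follows from Lemma \ref{transfer}, because $k^{-1/2}\le\eta/\sqrt{\pi(x)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exact}]
The hypothesis implies that $\eta\to0$. By \eqref{local2}, Lemma \ref{classical}(i) and \eqref{ut},
$$\Prob(Z_f\le t)=\Phi(t)-\Phi'(t)\frac{\kappa\log\log x}{\sigma\sqrt{\pi(x)}}+O\Big(\frac1{\sqrt{\pi(x)}}\Big)$$
uniformly in $t$. Also, $Z_f$ takes values in an arithmetic progression with difference $1/(\sigma\sqrt{\pi(x)})$, so its distribution function is at distance $\gg\pi(x)^{-1/2}$ from $\Phi$. These two facts prove the first assertion. The second follows from \eqref{local1}, Lemma \ref{classical}(iii) and \eqref{meanvar}.
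\end{proof}

\section{The limit of the trace estimate}\label{limits}

\begin{proof}[Proof of Theorem \ref{barrier}]
We perturb each $\mu_p$ at a frequency too high for \eqref{trace} to detect. Write $t=2\cos\theta$, and let $I$ correspond to $\alpha\le\theta\le\beta$. Then $\alpha<\beta$, and at least one of them lies in $(0,\pi)$. Integrating by parts twice,
$$\int_I\cos m\theta\,d\mu_\infty=\frac{2u_m}{\pi m}+O(m^{-2}),\qquad u_m=\sin^2\beta\,\sin m\beta-\sin^2\alpha\,\sin m\alpha.$$
The mean of $u_m^2$ over any $L$ consecutive integers is $\frac12(\sin^4\alpha+\sin^4\beta)+O_I(1/L)$. Since $k\ge x$, we can therefore choose, for each $p\le x$, an integer $m_p$ with
$$2+\frac{2\log k}{\log p}\le m_p\ll\frac{\log k}{\log p},\qquad\Big|\int_I\cos m_p\theta\,d\mu_\infty\Big|\gg\frac{\log p}{\log k}.$$
Put $d\tilde\mu_p=d\mu_p\pm\frac12\cos m_p\theta\,d\mu_\infty$ for $p\le x$, and $\tilde\mu_p=\mu_p$ for $p>x$. Choose the signs so that the numbers $\tilde\mu_p(I)-\mu_p(I)$, for $p\le x$, all have the sign of $\mm-\pi(x)\mu_\infty(I)$. Here $\mm=\E B$, and we count $0$ as positive.

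By \eqref{density}, $\tilde\mu_p\ge\frac16\mu_\infty$. The integral
$$\int X_j\cos m_p\theta\,d\mu_\infty=\frac1\pi\int_0^\pi\big(\cos j\theta-\cos(j+2)\theta\big)\cos m_p\theta\,d\theta$$
has size at most $\frac12$, and it vanishes for $j<m_p-2$. So $\tilde\mu_p$ is a probability measure, $|\int X_j\,d\tilde\mu_p|\le1$ for all $j$, and $\int X_j\,d\tilde\mu_p=\int X_j\,d\mu_p$ whenever $p^j<k^2$.

Let the $\tilde a(p)$ be independent with laws $\tilde\mu_p$, and extend $\tilde a$ by the Hecke relations. Then $\E\,\tilde a(n)-\chi_\square(n)/\sqrt n$ vanishes for $n<k^2$ and has size at most $2$ for all $n$. This is the first assertion.

By our choice of signs,
$$|\E\tilde Z|\gg\frac1{\sqrt{\pi(x)}}\sum_{p\le x}\frac{\log p}{\log k}\gg\frac{\sqrt{x\log x}}{\log k}.$$
Let $d=\sup_t|\PP(\tilde Z\le t)-\Phi(t)|$. Lemma \ref{classical}(i) gives $\PP(\tilde Z\le\E\tilde Z)=\frac12+O(\pi(x)^{-1/2})$, and so
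$$\min\{1,|\E\tilde Z|\}\ll\big|\Phi(\E\tilde Z)-\tfrac12\big|\ll d+\pi(x)^{-1/2}.$$
Finally $d\gg\pi(x)^{-1/2}$, as in the proof of Corollary \ref{exact}. The theorem follows.
\end{proof}

\end{document}
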